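\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{alg}{Algorithm}

\newcommand{\mypara}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\EV}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Repair}{\textsc{Repair}}
\newcommand{\Step}{\textsc{Step}}
\newcommand{\Flag}{\textsc{Flag}}

\begin{document}

\begin{flushleft}
{\huge\bf The Window Size of Local Problems in\\[4pt] Highly Dynamic Networks}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

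\begin{abstract}
Bamberger, Kuhn and Maus defined local problems for networks that may change in every round. The output must satisfy the packing constraints on the intersection of the last $T$ graphs and the covering constraints on their union, and it must settle wherever the network does. They achieved the window size $T=O(\log n)$ for \emph{(degree+1)-coloring} and for \emph{maximal independent set (MIS)}.

We reduce the window for coloring to $O(\log^3\log n)$. For MIS we extend the $O(\log n)$ bound to adaptive adversaries. We then disprove the natural conjecture that the best window always matches the complexity on static graphs. Deterministic MIS needs a window of $\tilde\Omega(n^{1/8})$ rounds, and randomized MIS needs $\log^{\Omega(1)}n$ rounds even if all degrees are at most $\log n$. Both bounds are exponentially larger than the static complexities.
\end{abstract}

\section{Introduction \& Related Work}

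In an overlay or a mobile network, links may come and go faster than an algorithm can recompute its output. Bamberger, Kuhn and Maus~\cite{BKM} showed how to demand something meaningful nonetheless. They split a problem into a packing part, which survives the removal of edges, and a covering part, which survives their insertion. In every round, the first part must hold on the intersection of the last $T$ graphs and the second on their union. In addition, a node whose vicinity stops changing must converge to a fixed output. For (degree+1)-coloring and MIS, their window $T$ and their convergence time are $O(\log n)$. To our knowledge, neither bound has been improved since.

They also observed that the window cannot be shorter than the time needed on static graphs. One would like this to be the only obstacle, so that every fast static algorithm has a dynamic counterpart. We show that the answer depends on the problem. Coloring has a window of size $\poly\log\log n$, in line with the static algorithms. MIS is exponentially harder than in static graphs.

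\mypara{The Guarantees in Terms of Coloring:} A new edge may be monochromatic for a while. With our algorithm this lasts $O(\log^3\log n)$ rounds at most, whatever else happens in the meantime. The color of a node is at most one more than the degree it had that many rounds earlier.

\mypara{Related Work on Static Networks:} Sublogarithmic randomized coloring algorithms \cite{HSS,CLP} culminated in the (degree+1)-list coloring algorithm of Halld\'orsson, Kuhn, Nolin and Tonoyan~\cite{HKNT}. It takes $O(\log^3\log n)$ rounds when combined with the deterministic algorithm of Ghaffari and Kuhn~\cite{GK}. Ghaffari and Grunau~\cite{GG} solve coloring and MIS deterministically in $\tilde O(\log^{5/3}n)$ rounds, which lowers the randomized bound for coloring to $\tilde O(\log^{5/3}\log n)$. Randomized MIS takes $O(\log n)$ rounds \cite{ABI,Luby}, and $O(\log\Delta)+\poly\log\log n$ rounds for maximum degree $\Delta$ \cite{Gha,RG}. Khoury and Schild~\cite{KS} recently proved that it needs $\Omega(\log n/\log\log n)$ rounds in general. The fastest of these algorithms let the nodes of a cluster act on a common decision. This is a problem in our setting, where any edge may vanish at any time.

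\subsection{Contribution \& Techniques in a Nutshell}

The main theorem of \cite{BKM} combines two algorithms, a \emph{dynamic} one that completes partial solutions and a \emph{network-static} one that must maintain a valid partial solution at all times. For their two problems we show that one ingredient suffices. It is an algorithm for the \emph{shrinking version} of the problem, in which all nodes start together and edges are only ever deleted. Section~\ref{sec:model} has the formal definitions.

\begin{theorem}\label{thm:frame}
Consider MIS or (degree+1)-coloring. Let $\Alg$ solve the shrinking version in $t$ rounds, deterministically or w.h.p.\ against an adaptive adversary.
\begin{enumerate}
\item There is an algorithm that, w.h.p.\ against an adaptive adversary, has window $t+2$ and convergence time $t+O(\log n)$. Nodes may wake up asynchronously.
\item If nodes know the round number, the convergence time can be made $3(t+2)$. This algorithm is deterministic if $\Alg$ is.
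\end{enumerate}
Conversely, an algorithm with window $T$ solves the shrinking version in $T$ rounds (for coloring, with the lists $\{1,\dots,\deg+1\}$).
\end{theorem}

The proof of this reduction is short. Most of our work concerns the shrinking versions.

\subsection{The Two Problems: Vertex Coloring \& MIS}

\begin{corollary}\label{cor:col}
There is an algorithm for (degree+1)-coloring that, w.h.p.\ against an adaptive adversary, has window $O(\log^3\log n)$ and convergence time $O(\log n)$. If nodes know the round number, the convergence time is $O(\log^3\log n)$ as well, and there is a deterministic algorithm whose window and convergence time are $O(\log^3 n)$.
\end{corollary}

The first sentence holds in the model of \cite{BKM} and shrinks their window exponentially.\footnote{A remark in \cite{BKM} extends their coloring result to adversaries that know all future random bits. Fixing the bits would then give a deterministic $O(\log n)$-round static algorithm, which is not known to exist. We therefore compare with their result for adversaries that do not see the future. Our deterministic algorithm covers the others.} Our algorithm uses the established tools of slack, multiple color trials and shattering \cite{SW,EPS,BEPS}. Unlike \cite{HSS,CLP,HKNT}, it has no almost-clique decomposition and no leaders. Instead, each node privately simulates a greedy coloring of its neighborhood and tries the color that it gets there. The Cauchy--Schwarz inequality shows that, around any node, either these simulations nearly agree or random trials create slack.

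\begin{corollary}\label{cor:mis}
There is an algorithm for MIS that, w.h.p.\ against an adaptive adversary, has window and convergence time $O(\log n)$.
\end{corollary}

The analysis in \cite{BKM} needs an adversary that learns random bits with an extra round of delay. Otherwise it can cut off each new MIS node before that node tells its neighbors. In our algorithm nobody waits for this message. By \cite{KS}, the window is optimal up to a factor $O(\log\log n)$. The next theorem shows that the faster static MIS algorithms have no dynamic counterparts.

\begin{theorem}\label{thm:lb}
The following bounds hold for MIS even if nodes know the round number and no convergence is required.
\begin{enumerate}
\item Every deterministic algorithm has window $\Omega(n^{1/8}/\sqrt{\log n})$.
\item Every randomized algorithm that fails with probability at most $1/n$ against an oblivious adversary has window $\tilde\Omega(\log^{1/12}n)$, even if all degrees are at most $\log n$.
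\end{enumerate}
\end{theorem}

In static graphs these two tasks take $\poly\log n$ and $\poly\log\log n$ rounds, respectively. The proof is a reduction from set agreement. A node may stay out of the MIS only if it is sure that a neighbor joins. In a graph without short cycles this forces some \emph{particular} neighbor to be certain to join, and only few nodes can be certain in one execution.

\subsection{Other Approaches to Changing Networks}

Censor-Hillel, Dafni, Kolobov, Paz and Schwartzman~\cite{CDKPS} repair colorings and MIS deterministically under arbitrarily many changes. They need $O(1)$ amortized rounds per change, with a worst-case bound of $O(n)$. Self-stabilizing algorithms such as \cite{BEG} give guarantees once the changes have ceased.

Closest to our lower bound is the work of Ghinea, Kuhn, Liu-Zhang and Parsaeian~\cite{GKLP} on deterministic local algorithms under node crashes. They simulate fault-free algorithms by means of consistent partial views. They also construct a locally checkable problem whose complexity rises from $\Theta(\log n)$ to $\Theta(n)$ under crashes. In our setting edges fail rather than nodes, and the nodes on both sides of a cut keep running and must produce outputs. Our lower bound rests on this feature.

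\subsection{Outline}

Section~\ref{sec:model} fixes the model, and Section~\ref{sec:frame} proves Theorem~\ref{thm:frame}. Section~\ref{sec:col} treats coloring. Section~\ref{sec:mis} treats MIS, including the lower bounds. Section~\ref{sec:disc} says what remains open.

\section{Dynamic Graph Model}\label{sec:model}

We use the model of \cite{BKM}. In round $r\ge1$ an adversary picks a graph $G_r=(V_r,E_r)$, where $V_r\supseteq V_{r-1}$ is the set of awake nodes. Each awake node then draws fresh random bits, broadcasts a message of any size to its neighbors in $G_r$, and produces an output. Nodes know an upper bound $n$ on their number. They do not know the round number unless we say so. They have distinct identifiers of $O(\log n)$ bits, which a randomized algorithm can draw itself.

An \emph{oblivious} adversary fixes all graphs in advance. An \emph{adaptive} adversary picks $G_r$ knowing all random bits of the rounds before $r$. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. As in \cite{BKM}, executions have polynomial length.

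\begin{definition}
The output of round $r\ge T$ is a \emph{$T$-dynamic solution} if the following holds on the nodes of $V_{r-T+1}$. Let $G^\cap$ and $G^\cup$ be the intersection and the union of $G_{r-T+1},\dots,G_r$.
\begin{itemize}
\item \emph{Coloring:} the coloring is proper in $G^\cap$, and each $v$ has a color in $\{1,\dots,\deg_{G^\cup}(v)+1\}$.
\item \emph{MIS:} the nodes with output $1$ are independent in $G^\cap$ and dominating in $G^\cup$.
\end{itemize}
An algorithm has \emph{window} $T$ if all its outputs are $T$-dynamic solutions.
\end{definition}

\begin{definition}
A node $v\in V_r$ is \emph{quiet} in $[r,r']$ if $v$ and each of its neighbors keep the same neighborhood throughout these rounds. An algorithm has \emph{convergence time} $T'$ if the output of every such node is constant in $[r+T',r']$.
\end{definition}

A node whose $2$-neighborhood is static in the sense of \cite{BKM} is quiet.

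\begin{definition}
A \emph{shrinking sequence} consists of graphs $H_1\supseteq\dots\supseteq H_t$ on the same nodes, where $H_i$ is the communication graph of round $i$. The \emph{shrinking version of MIS} asks for a set that is independent in $H_t$ and dominating in $H_1$. In the \emph{shrinking version of coloring}, each node $v$ is given a list $L_v$ with $|L_v|>\deg_{H_1}(v)$. It must choose a color from $L_v$ so that the coloring is proper in $H_t$.
\end{definition}

We write $N(v)$ and $N[v]$ for the open and closed neighborhood, and $[k]=\{1,\dots,k\}$. Logarithms are binary, and $n$ exceeds a large constant. We often use $1-x\ge4^{-x}$ for $0\le x\le1/2$.

\section{A Framework Based on Shrinking Graphs}\label{sec:frame}

Let $\Alg$ be as in Theorem~\ref{thm:frame} and put $T=t+2$. The following procedure starts from an \emph{arbitrary} labeling $b$ and keeps the part that is valid.

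\begin{alg}[$\Repair(b)$, started in round $j$]
The nodes of $V_j$ take part. They use only the edges that have been present in every round since $j$.
\begin{enumerate}
\item In round $j$, each node $v$ sends $b(v)$. It becomes a \emph{keeper} if no neighbor sent the same value and, in addition, $b(v)\in[\deg_{G_j}(v)+1]$ (coloring) or $b(v)=1$ (MIS).
\item In round $j+1$, each keeper announces $b(v)$, which will be its output. For coloring, every other node forms its list by removing the colors it hears from $[\deg_{G_j}(v)+1]$. For MIS, a node that hears a keeper will output $0$.
\item The remaining nodes run $\Alg$ among themselves for $t$ rounds.
\end{enumerate}
\end{alg}

The edges used by a run form a shrinking sequence. The lists are long enough, because a node loses at most one color for each keeper that it hears. If $\Alg$ succeeds, the result is therefore a $T$-dynamic solution for round $j+T-1$. The covering constraints even hold in $G_j$.

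As in \cite{BKM}, we start a new run in every round and always output the result of the run that has just finished. Messages are tagged with the age of their run. The input of a run is the current value of a labeling $b$, which we call the \emph{backbone}. The backbone matters only for convergence.

Let $v$ be quiet in $[r,r']$ and let $j\ge r$. A node $u$ \emph{anchors $v$ from round $j$ on} if $u$ is a keeper, with the same value, in all runs started in $[j,r']$. Here we require $u=v$ for coloring and $u\in N[v]$ for MIS. In that case the output of $v$ is constant in $[j+T-1,r']$.

\begin{lemma}\label{lem:backbone}
For both problems one can maintain a backbone, without round numbers, such that w.h.p.\ against an adaptive adversary every node that is quiet in $[r,r']$ is anchored from round $r+O(\log n)$ on.
\end{lemma}

We prove this in Sections~\ref{sec:colbb} and~\ref{sec:flag}.

\begin{proof}[Proof of Theorem~\ref{thm:frame}]
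The window is $T$ for any backbone, by a union bound over the runs. Part~1 now follows from Lemma~\ref{lem:backbone}.

For Part~2, we change $b$ only at the end of rounds divisible by $T$, where we replace it by the current output. Call the runs that supply these outputs \emph{principal}. Let $v$ be quiet in $[r,r']$. A principal run starts in some round $j\in[r,r+T-1]$, and we may assume that it ends by round $r'$.

For coloring, this run gives $u=v$ a color in the right range that no neighbor has. For MIS, it gives output $1$ to some $u\in N[v]$ and output $0$ to all neighbors of $u$. In both cases $u$ is a keeper in the next $T$ runs, as far as they start by round $r'$. One of them is principal. It returns the same value at $u$, and again no neighbor of $u$ has this value. By induction, $u$ anchors $v$ from round $j+T$ on. So the output of $v$ is constant in $[r+3T,r']$.

For the converse, run the given algorithm with $G_i=H_i$ for $i\le T$. Then $G^\cap=H_T$ and $G^\cup=H_1$.
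\end{proof}

\section{Coloring in Highly Dynamic Networks}\label{sec:col}

The goal of this section is the following lemma.

\begin{lemma}\label{lem:col}
The shrinking version of coloring can be solved in $O(\log^3\log n)$ rounds w.h.p.\ against an adaptive adversary, and in $O(\log^3n)$ rounds deterministically.
\end{lemma}

In the first round each node trims its list to one more than its degree. A node that adopts a color announces it in the next round, and the nodes that hear it delete the color from their lists. Hence a list always remains longer than the number of uncolored neighbors. Our rules never let both ends of a surviving edge adopt the same color at the same time. So the coloring stays proper, and only progress needs a proof.

\subsection{Reducing the Degree}

\begin{lemma}\label{lem:phase}
Let $\log^{10}n\le\Lambda\le n$, and let all lists have size at most $\Lambda$. In $O(\log\log\Lambda)$ rounds one can ensure, w.h.p., that every uncolored node has a list of size less than $\Lambda^{0.99}$.
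\end{lemma}

Write $\ell_v=|L_v|$. A node is \emph{active} if it is uncolored and $\ell_v\ge\Lambda^{0.99}$. Inactive nodes only listen to announcements. In this subsection, neighborhoods refer to the current graph on the active nodes. Let $d_v=|N(v)|$, and let $s_v=\ell_v-d_v\ge1$ be the \emph{slack} of $v$. While $v$ is active, $\ell_v$ never grows and $s_v$ never drops. Our measure of progress is the ratio $\ell_v/s_v$.

Write $u\prec v$ if $\ell_u>\ell_v$, with ties broken by identifiers. The next procedure has a parameter $\beta\in[\Lambda^{-1/30},1/2]$.

\begin{alg}[$\Step(\beta)$, three rounds]\leavevmode
\begin{enumerate}
\item Each active node independently becomes a \emph{scout} with probability $p=\beta^2$, \emph{idle} with probability $\beta$, and a \emph{planner} otherwise. A scout draws a uniform color from its list as its \emph{proposal}. A planner draws a uniform ordering of its list. Nodes send their lists and draws.

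Each planner $v$ then performs a private \emph{simulation}. It goes through the planners of $N[v]$ in the order $\prec$. Each of them takes the first color in its ordering that nobody has taken yet, if there is one. The color taken by $v$ is its proposal.
\item Proposals are sent. A scout adopts its proposal unless a preceding scout neighbor made the same one. A planner adopts its proposal unless a scout neighbor or a preceding planner neighbor made the same one.
\item Adopted colors are announced.
\end{enumerate}
\end{alg}

We analyze $\Step$ on the graph of its first round, which the adversary fixes before the draws. Later deletions do not change the proposals, and they can only help a node to adopt its own. We use the following consequence of Azuma's inequality and $\Lambda\ge\log^{10}n$.
\begin{quote}
($*$) If at most $\Lambda$ events are revealed one by one, then w.h.p.\ the number that occur exceeds the sum of their conditional probabilities by at most $\Lambda^{0.6}$.
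\end{quote}

Let $x_u$ be the uniform distribution on $L_u$. Fix an active node $w$ and let $U=N(w)$. Define
\[
y(c)=\sum_{u\in U}x_u(c),\qquad h=4/p,\qquad \Gamma=\{c\in L_w: y(c)\le h\}.
\]
For $u,v\in U$ let $K(u,v)=\sum_{c\in\Gamma}x_u(c)x_v(c)$, and let $K$ vanish on all other pairs. Put
\[
W=\sum_{c\notin\Gamma}y(c),\qquad Q=\sum_{v\in U}\ \sum_{u\notin N[v]}K(u,v),\qquad \eta=\beta^5 .
\]
We call $w$ \emph{tight} if $s_w$, $W$ and $Q$ are all at most $\eta\ell_w$. We show that a node that is not tight gains slack, while a tight node loses most of its neighbors.

\begin{lemma}\label{lem:loose}
If $w$ is not tight and stays active, then w.h.p.\ its slack after the step is $\Omega(\beta^9\ell_w)$.
\end{lemma}

\begin{proof}
We may assume $s_w\le\eta\ell_w$. Let $\xi_z$ be the proposal of $z$ if $z$ is a scout, and $\bot$ otherwise. These variables are independent, with $\Pr[\xi_z=c]=px_z(c)$. Say that $u$ \emph{wins} $c$ if $\xi_u=c$ and no preceding neighbor $z$ has $\xi_z=c$. Preceding nodes have lists at least as long, so for all $u$ and $c$
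\begin{equation}\label{eq:load}
\sum_{z\in N(u),\,z\prec u}x_z(c)\le d_u/\ell_u<1 .
\end{equation}
Let $n_c$ be the number of nodes in $U$ that win $c$, and let $X=\sum_c\big(n_c-\ind[c\in L_w,\ n_c\ge1]\big)$. Each term is nonnegative, and the slack of $w$ grows by at least $X$.

\emph{Case $W>\eta\ell_w$.} By \eqref{eq:load}, $\EV[n_c]\ge p(1-p)y(c)$. For $c\notin\Gamma$ we have $\ind[c\in L_w]\le y(c)/h=py(c)/4$. Since $p\le1/4$, this gives $\EV[X]\ge pW/2$.

\emph{Case $Q>\eta\ell_w$.} Take $c\in\Gamma$ and distinct nonadjacent nodes $u,v\in U$. Consider the event that $\xi_u=\xi_v=c$, while $\xi_z\neq c$ for all other $z$ that lie in $U$ or are preceding neighbors of $u$ or $v$. By \eqref{eq:load} its probability is at least
\[
p^2x_u(c)x_v(c)\,4^{-ph-2p}\ge4^{-5}p^2x_u(c)x_v(c).
\]
The event implies $n_c=2$. For fixed $c$, the events of different pairs $\{u,v\}$ are disjoint. Hence $\EV[X]\ge4^{-5}p^2Q/2$.

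In both cases $\EV[X]=\Omega(\beta^9\ell_w)$, and $\beta^9\ell_w\ge\Lambda^{0.69}$. For concentration, reveal the $\xi_z$ in the order $\prec$. Changing $\xi_z$ from $a$ to $a'$ affects only $z$ and those later neighbors $u$ that have $\xi_u\in\{a,a'\}$. Each affected node of $U$ changes $X$ by at most one. The later variables are still unrevealed, so the Doob martingale of $X$ moves by at most
\[
\gamma_z=\ind[z\in U]+2|N(z)\cap U|\,\Lambda^{-0.99}.
\]
We have $\gamma_z\le3\Lambda^{0.01}$ and $\sum_z\gamma_z\le3\Lambda^{1.01}$, so $\sum_z\gamma_z^2\le9\Lambda^{1.02}$. By Azuma's inequality, $X\ge\EV[X]-\Lambda^{0.6}$ w.h.p.
\end{proof}

The next quantities measure how well $v$ can predict its neighbors:
\[
\err(v,u)=\min\Big\{1,\frac{|N[u]\,\triangle\,N[v]|}{\ell_u}\Big\},\qquad \sigma_v=\frac1{\ell_v}\sum_{u\in N(v)}\err(v,u).
\]

\begin{lemma}\label{lem:tight}
If $w$ is tight, then $\sum_{v\in U}\sigma_v=O(\beta^3\ell_w)$.
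\end{lemma}

\begin{proof}
Let $A(v,u)=1/\ell_v$ for $u\in N[v]$, and $A(v,u)=0$ otherwise. We write $A_v$ and $K_v$ for rows and $\|\cdot\|$ for the $1$-norm. Note that $\|A_v\|\le1$, and that $K(v,u)\le A(v,u)$ for $u\in N[v]$.

By tightness, $\sum_{c\in\Gamma}y(c)=d_w-W\ge(1-2\eta)\ell_w$. Since $|\Gamma|\le\ell_w$, the Cauchy--Schwarz inequality gives
\[
\sum_{u,v\in U}K(v,u)=\sum_{c\in\Gamma}y(c)^2\ge(1-4\eta)\ell_w .
\]
The pairs with $u\notin N[v]$ contribute $Q\le\eta\ell_w$ to this sum, and $\sum_{v\in U}\|A_v\|\le\ell_w$. With $e_v=\|A_v-K_v\|$, it follows that
\begin{equation}\label{eq:deficit}
D:=\sum_{v\in U}\sum_{u\in N[v]}\big(A(v,u)-K(v,u)\big)\le5\eta\ell_w
\qquad\text{and}\qquad\sum_{v\in U}e_v= D+Q\le6\eta\ell_w .
\end{equation}

Let $u,v\in U$ be adjacent with $\ell_u\le\ell_v$. Then $\|x_u-x_v\|=2(1-|L_u\cap L_v|/\ell_v)$, and so
\[
K(u,v)\,\|x_u-x_v\|\le\frac2{\ell_u}-\frac{2|L_u\cap L_v|}{\ell_u\ell_v}\le2\big(A(u,v)-K(u,v)\big).
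\]
Writing $\sum'$ for the sum over all ordered adjacent pairs in $U$, we obtain
\begin{equation}\label{eq:lists}
{\sum}'K(v,u)\,\|x_u-x_v\|\le4D .
\end{equation}

Now let $u,v\in U$ be any adjacent pair. If $\ell_v\le2\ell_u$, then $\err(v,u)\le2\|A_u-A_v\|$. Otherwise $\|x_u-x_v\|\ge1\ge\err(v,u)$. Moreover $\|K_u-K_v\|\le h\|x_u-x_v\|$, because $y\le h$ on $\Gamma$. The triangle inequality yields, in both cases,
\[
\err(v,u)\le2e_u+2e_v+(2h+1)\|x_u-x_v\| .
\]
The matrix $K$ is symmetric and $\sum_{u\in N(v)}K(v,u)\le1$. Using \eqref{eq:deficit} and \eqref{eq:lists}, we conclude
\[
\sum_{v\in U}\sigma_v\le D+{\sum}'K(v,u)\err(v,u)\le D+4\sum_{v\in U}e_v+4(2h+1)D=O(h\eta\ell_w)=O(\beta^3\ell_w).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:plan}
If $w$ is tight, then w.h.p.\ only $O(\beta\ell_w)$ nodes of $U$ are uncolored after the step.
\end{lemma}

\begin{proof}
First reveal the roles and the proposals of the scouts. By ($*$), each active node $v$ has at most $2\beta^2\ell_v$ scout neighbors, $2\beta\ell_v$ idle neighbors and $(1-\beta/2)\ell_v$ planner neighbors. So a planner $v$ finds at least $\beta\ell_v/2$ free colors at its turn in its own simulation. Now reveal the orderings of the planners along $\prec$.

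Adding one node to a simulation removes no color from the set of colors taken at any later point, and it adds at most one. This follows by induction. Suppose the new taken set is the old one plus at most one color. The next node then takes the same color as before, unless that color is the extra one. In that case it takes another color or none, and the difference is again at most one color.

Let $u\prec v$ be adjacent planners. Let $B$ and $B'$ be the sets of colors taken before the turn of $u$ in the simulations of $u$ and of $v$. By the previous paragraph, $|B\triangle B'|\le|N[u]\triangle N[v]|$. The first color outside $B\cap B'$ in the ordering of $u$ is uniform among at least $\beta\ell_u/2$ colors. Unless it lies in $B\triangle B'$, node $u$ takes it in both simulations. So $v$ \emph{mispredicts} the proposal of $u$ with conditional probability at most $2\err(v,u)/\beta$. By ($*$), the number of preceding neighbors that $v$ mispredicts is w.h.p.
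\[
M_v\le2\sigma_v\ell_v/\beta+\Lambda^{0.6}.
\]

The value $M_v$ is determined before the ordering of $v$ is revealed. At that point the proposal of $v$ is uniform among at least $\beta\ell_v/2$ colors, and it differs from all correctly predicted proposals. So $v$ stays uncolored with conditional probability at most
\[
\frac{2\beta^2\ell_v+M_v}{\beta\ell_v/2},
\]
which is at most $5\beta+4\sigma_v/\beta^2$ when $M_v$ obeys the bound above. By ($*$) and Lemma~\ref{lem:tight}, only $O(\beta\ell_w)$ planners of $U$ stay uncolored. There are also only $O(\beta\ell_w)$ scouts and idle nodes in $U$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:phase}]
Suppose that all active nodes have $\ell_v/s_v\le R$. Initially this holds for $R=\Lambda$. Run $\Step(\beta)$ with $\beta=R^{-1/30}$. By Lemma~\ref{lem:loose}, a node that was not tight now has ratio $O(\beta^{-9})=O(R^{0.3})$. By Lemma~\ref{lem:plan}, a tight node now has ratio $1+O(\beta R)=O(R^{29/30})$. So we can replace $R$ by $R^{0.98}$ as long as $R$ exceeds a suitable constant $R_0$. After $O(\log\log\Lambda)$ steps, all ratios are at most $R_0$.

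From now on every active node has $s_v\ge\Lambda^{0.99}/R_0$. Suppose that $d_v\le\rho s_v$ for all active nodes, which initially holds for $\rho=R_0$. Let each of them propose a uniform color and adopt it unless a neighbor with a smaller identifier proposes the same. Given the proposals of these neighbors, $v$ fails with probability at most $d_v/\ell_v\le\rho/(1+\rho)$. By ($*$), we can then replace $\rho$ by $\rho^2/(1+\rho)+\Lambda^{-1/3}$. A constant number of such trials gives $\rho\le1/4$, and $O(\log\log\Lambda)$ more give $\rho\le2\Lambda^{-1/3}$.

Finally, each active node proposes $k=\lceil\log^2n\rceil$ independent uniform colors and adopts one that no neighbor proposes. Its neighbors block at most $kd_v\le\ell_v/2$ colors, so it fails with probability at most $2^{-k}$. Hence w.h.p.\ no active node is left.
\end{proof}

\subsection{A Deterministic Algorithm}

We next check that the rounding method of Ghaffari and Kuhn~\cite{GK} tolerates edge deletions. The ideas in this subsection are theirs, together with those of \cite{Lin,Kuhn,KaS,BEG} for the two auxiliary procedures.

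\begin{lemma}\label{lem:det}
Let the nodes know bounds $\Delta\ge2$ on the degrees and $\nu\ge 2$ on the component sizes of the initial graph. Then the shrinking version of coloring can be solved deterministically in $O(\log^2\Delta\log\nu+\log^*n)$ rounds.
\end{lemma}

\begin{proof}
We consider one component of the initial graph, and only its uncolored nodes.

\mypara{Relabeling.} Suppose that adjacent nodes have different labels from a set of size $m$, that edges have nonnegative weights, and that $q'$ is a prime. View the bits of the label of $v$ as the coefficients of a polynomial $f_v$ over $\mathbb F_{q'}$. In one round, $v$ finds the point $a$ that minimizes the weight of its edges $uv$ with $f_u(a)=f_v(a)$. It takes $(a,f_v(a))$ as its new label. Different polynomials agree on at most $\log m$ points. So the edges at $v$ with equally labeled ends carry at most a $(\log m)/q'$ fraction of the weight at $v$.

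With unit weights and $q'>\Delta\log m$, the labeling stays proper on the surviving edges. Starting from the identifiers, $O(\log^*n)$ such rounds give a proper labeling with $m=\Delta^{O(1)}$ labels. We compute it once. We then fix a prime $q=\Theta(\log\Delta)$ with $q\ge\max\{\log m,\,320\log(\Delta+1)\}$.

\mypara{Scheduling.} Given edge weights of total $\Phi$, we assign one of $q$ \emph{slots} to each node in $O(q)$ rounds. The surviving edges inside slots will weigh at most $20\Phi/q$.

Let $\Phi_v$ be the weight at $v$. Relabel once with a prime $q'\in[q^2,2q^2]$. The edges with equally labeled ends now weigh at most $\Phi/q$, and there are at most $q^5$ labels. Encode the label of $v$ as a monic polynomial $g_v$ of degree $5$ over $\mathbb F_q$. Spend one round on each $i\in\mathbb F_q$. In this round a node sends its slot if it has one, and $g_v(i)$ otherwise. A node $v$ without a slot takes slot $g_v(i)$ if its edges to differently labeled neighbors that sent this value weigh at most $9\Phi_v/q$.

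Such a neighbor collides with $v$ at most four times before it has a slot and at most five times afterwards. So $v$ succeeds in some round. Charge each surviving edge inside a slot, with differently labeled ends, to an end that chose last. These edges weigh at most $\sum_v9\Phi_v/q=18\Phi/q$.

\mypara{Rounding.} Suppose that $\nu'$ nodes are uncolored. A node $v$ with $d_v$ uncolored neighbors picks a set $S_v\subseteq L_v$ of size $2^{\lfloor\log(d_v+1)\rfloor}$. Give the edge $uv$ the weight $|S_u\cap S_v|/(|S_u||S_v|)$. The total weight is at most $\frac12\sum_vd_v/|S_v|\le\nu'$.

Compute a schedule and go through its slots. In its slot, a node $v$ with $|S_v|\ge2$ computes the load of each color $c\in S_v$. This is the sum of $1/|S_u|$ over its current neighbors $u$ in other slots with $c\in S_u$. It keeps the half of $S_v$ with the smallest loads. Neither this update nor a deletion increases the total weight of the edges between different slots. The weight of an edge inside a slot grows by a factor of at most $4$. So the total grows by a factor of at most $1+60/q$.

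After at most $\log(\Delta+1)$ repetitions, each $S_v$ consists of a single \emph{candidate} color. The total weight is then at most $2\nu'$, and it counts the \emph{conflict edges}, whose ends have the same candidate.

\mypara{Adopting.} Call a node \emph{eligible} if it has at most $8$ conflict edges. At least $\nu'/2$ nodes are eligible. Compute one more schedule, which leaves at most $40\nu'/q\le\nu'/8$ conflict edges inside slots. In its slot, an eligible node adopts its candidate if that color is still in its list and it has no conflict edge inside the slot.

At least $\nu'/4$ eligible nodes have no such edge. Each of them adopts its candidate or loses it to a neighbor, and a node that adopts affects at most $8$ candidates. So at least $\nu'/36$ nodes get colored in $O(\log^2\Delta)$ rounds. We repeat this $O(\log\nu)$ times.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:col}]
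The deterministic bound is Lemma~\ref{lem:det} with $\Delta=\nu=n$.

For the randomized bound, apply Lemma~\ref{lem:phase} with $\Lambda=n,n^{0.99},\dots$ as long as $\Lambda\ge\Lambda_0:=\log^{10}n$. This takes $O(\log^2\log n)$ rounds. Afterwards the graph $H_0$ of uncolored nodes has degrees below $\Lambda_0-1$.

We now shatter $H_0$ as in \cite{BEPS}. In each of $\tau=O(\log\Lambda_0)$ trials, every uncolored node proposes a uniform color with probability $1/2$, and adopts it if no neighbor proposes the same. Given the past and the graph of the trial, a node succeeds with probability at least $1/4$. These events are independent for nodes at pairwise distance at least $3$ in $H_0$. So a fixed set of $m$ such nodes stays uncolored with probability at most $(3/4)^{\tau m}$.

A connected set of at least $m\Lambda_0^2$ nodes contains $m$ such nodes that are connected in $H_0^3$. To find them, repeatedly add a node at distance exactly $3$ from those chosen so far. The graph $H_0^3$ has at most $n(e\Lambda_0^3)^m$ connected sets of size $m$. For suitable $\tau$ and $m=\Theta(\log n)$, a union bound shows that w.h.p.\ all uncolored components have fewer than $m\Lambda_0^2$ nodes. Lemma~\ref{lem:det} colors them in $O(\log^3\log n)$ rounds.
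\end{proof}

\subsection{A Backbone for Coloring}\label{sec:colbb}

We use a lazy variant of the algorithm \textsc{SColor} of \cite{BKM}. A node starts with $b(v)=\bot$ and the palette $P_v=\{1\}$. In each round a colored node sends its color, and an uncolored node proposes a uniform color from $P_v$ with probability $1/2$. Then $v$ sets $P_v$ to $[\deg(v)+1]$ minus the colors sent by colored neighbors. A colored node drops its color if it is not in the new palette. A proposal is adopted if it is in the new palette and no neighbor proposed it.

\begin{proof}[Proof of Lemma~\ref{lem:backbone} for coloring]
After every round, $b$ is proper in the current graph and all colors are in range. Let $v$ be quiet in $[r,r']$. No node of $N[v]$ drops a color in $(r,r']$. So $v$ anchors itself once it is colored, and $P_v$ only shrinks from round $r+2$ on.

Consider such a round in which $v$ is uncolored, and let $P'\subseteq P$ be its new and old palette. Both are determined before the draws, and $v$ has fewer than $|P'|$ uncolored neighbors. In expectation these block at most $|P'|/2$ colors. Hence $v$ succeeds with probability at least $|P'|/(4|P|)$. This is at least $1/8$ unless the palette halves, which happens at most $\log n$ times. So w.h.p.\ $v$ is colored within $O(\log n)$ rounds.
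\end{proof}

\subsection{Proof of Corollary~\ref{cor:col}}

Insert the two algorithms of Lemma~\ref{lem:col} into Theorem~\ref{thm:frame}.\qed

\section{MIS in Highly Dynamic Networks}\label{sec:mis}

\subsection{An Algorithm against Adaptive Adversaries}\label{sec:flag}

The following algorithm serves both as the backbone and for the shrinking version. It is a variant of Ghaffari's algorithm~\cite{Gha}, with the lower limit on desire levels introduced in \cite{BKM}. The difference is that no node ever retires. Let $p_{\min}$ be the largest power of two that is at most $1/(40n)$.

\begin{alg}[one round of $\Flag$]
Each node $v$ has a flag $b(v)$, initially $0$, and a desire level $p(v)$, initially $1/2$.
\begin{enumerate}
\item Node $v$ marks itself with probability $p(v)$ and sends $b(v)$, $p(v)$ and its mark.
\item Let $\delta(v)=\sum_{u\in N(v)}p(u)$. Node $v$ is \emph{free} if $\delta(v)<2$ and no neighbor is flagged. A free node sets $p(v)$ to $\min\{2p(v),1/2\}$. Any other node sets it to $\max\{p(v)/2,p_{\min}\}$.
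\item If a neighbor was flagged, $v$ sets $b(v)=0$. Otherwise, if $v$ is marked and no neighbor is, it sets $b(v)=1$. In all other cases $b(v)$ is unchanged.
\end{enumerate}
\end{alg}

After each round the flagged nodes are independent in the graph of that round. So a flagged node keeps its flag as long as it gains no neighbor.

\begin{lemma}\label{lem:flag}
There is $\tau=O(\log n)$ with the following property, from any starting state and against an adaptive adversary. If $v$ gains no neighbor during $\tau$ consecutive rounds, then w.h.p.\ some node of $N[v]$ is flagged at the start or the end of one of these rounds.
\end{lemma}

\begin{proof}
We follow the analysis of \cite{Gha}. Consider the rounds before the event occurs. In these, $v$ is free exactly if $\delta(v)<2$. Call a round \emph{golden} if
\begin{enumerate}
\item[(1)] $v$ is free and $p(v)=1/2$, or
\item[(2)] $\delta(v)\ge1/2$ and free neighbors contribute at least $\delta(v)/10$ to it.
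\end{enumerate}
This is determined before the marks are drawn. In case (1), $v$ gets flagged with probability at least $\frac12\cdot4^{-2}$. In case (2), some free neighbor is marked with probability at least $1-e^{-1/20}$. The first marked one, in a fixed order, has no marked neighbor with conditional probability at least $4^{-2}$. So each golden round succeeds with constant probability.

To count golden rounds, let $\Psi=\log(1/p(v))+4\log\max\{\delta(v),1\}$. It lies between $0$ and $O(\log n)$. Since $v$ gains no neighbor, $\delta(v)$ at most doubles per round, so $\Psi$ grows by at most $5$.

Suppose that a round is not golden. If $\delta(v)\ge1/2$, the next value of $\delta(v)$ is at most
\[
\Big(\frac2{10}+\frac9{20}\Big)\delta(v)+np_{\min}\le0.7\,\delta(v).
\]
If $\delta(v)\ge2$, the second term of $\Psi$ therefore drops by more than $2$, while the first grows by at most $1$. If $\delta(v)<2$, then $p(v)$ doubles and the second term does not grow. In both cases $\Psi$ drops by at least $1$. So at least $(\tau-O(\log n))/6$ rounds are golden, and w.h.p.\ one of them succeeds.
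\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backbone} for MIS]
Use the flags as the backbone, and let $v$ be quiet in $[r,r']$. By Lemma~\ref{lem:flag}, w.h.p.\ some $u\in N[v]$ is flagged at the end of a round in $[r,r+\tau]$, unless the interval ends before. The neighborhood of $u$ is fixed until round $r'$. So $u$ stays flagged and its neighbors stay unflagged, which means that $u$ anchors $v$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:mis}}

Run $\Flag$ for $\tau$ rounds on a shrinking sequence and output the flags. They are independent in $H_\tau$. No flag is ever dropped, so by Lemma~\ref{lem:flag} they dominate $H_1$ w.h.p. Now apply Theorem~\ref{thm:frame}.\qed

\subsection{A Reduction from Set Agreement}

The lower bounds come from the following inequality.

\begin{lemma}\label{lem:lb}
Let $F$ be a graph with $m$ nodes, girth at least $6$ and independence number $a$. Suppose that a deterministic algorithm $\Alg$ solves MIS in $t\ge1$ rounds on all shrinking sequences of spanning subgraphs of $F$. Then $m\le2a(t+1)^2$.
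\end{lemma}

In \emph{$k$-set agreement}, $m$ processes with private inputs communicate in synchronous rounds over a complete network. Up to $f$ of them crash. A crashing process sends its messages of that round to an arbitrary subset and then stops. The other processes are \emph{correct}. Each correct process must decide on the input of some process, and at most $k$ different values may be decided.

\begin{theorem}[Chaudhuri, Herlihy, Lynch and Tuttle \cite{CHLT}]\label{thm:chlt}
If $m\ge f+k+1$, every deterministic protocol for $k$-set agreement needs at least $\lfloor f/k\rfloor+1$ rounds.
\end{theorem}

Put $k=a(t+1)$. Lemma~\ref{lem:lb} is trivial if $m\le k+1$, so let $f=m-k-1\ge1$. We turn $\Alg$ into a protocol for $k$-set agreement with $2t+1$ rounds. Its processes are the nodes of $F$.

From now on, ``sequence'' means a shrinking sequence $S=(S_1,\dots,S_t)$ of spanning subgraphs of $F$. The \emph{view} of a node after $0$ rounds is its name. Its view after $i$ rounds consists of its own previous view and the previous views of its neighbors in $S_i$. The output of $\Alg$ at a node is a function of its view after $t$ rounds.

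\begin{alg}[simulation at process $v$]
Let $\omega_0(v)=v$.
\begin{itemize}
\item In round $2i+1$, for $0\le i\le t$, send $\omega_i(v)$ and the input of $v$ to everybody.
\item In round $2i$, for $1\le i\le t$, send a token to everybody. Let $N_i(v)$ be the set of $F$-neighbors whose token arrived. Form the view $\omega_i(v)$ from $\omega_{i-1}(v)$ and the $\omega_{i-1}(u)$ with $u\in N_i(v)$.
\end{itemize}
\end{alg}

This is well defined, since a process that sends a token has completed the round before.

Fix an execution. The \emph{level} $\lambda(v)$ is the largest $i\le t$ such that $v$ has not crashed by the end of round $2i$. Let $H_i^*$ contain an edge of $F$ if one of its ends has level at least $i$ and received the token of the other in round $2i$. Two facts are immediate.
\begin{enumerate}
\item[(a)] An edge of $F$ whose ends both have level at least $i$ belongs to $H_i^*$.
\item[(b)] Both ends of an edge of $H_i^*$ completed round $2i-1$. So every correct process has received their inputs and their views $\omega_{i-1}$.
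\end{enumerate}
Together they show that $H^*=(H_1^*,\dots,H_t^*)$ is shrinking. For $i\le\lambda(v)$, the neighbors of $v$ in $H_i^*$ are $N_i(v)$, and so its view in $H^*$ is $\omega_i(v)$.

We now describe how a correct process $o$ decides. Let $\mu(v)\le\lambda(v)$ be the largest $i$ such that $o$ has received $\omega_i(v)$, or $0$ if there is none.

\begin{definition}
The following notions are relative to $o$.
\begin{itemize}
\item A sequence $S$ is \emph{consistent} if $N_{S_i}(v)=N_i(v)$ for all $v$ and all $1\le i\le\mu(v)$.
\item A set $X$ of nodes is \emph{sealed} in $S$ if, for all $i$, every node $u\notin X$ with an $S_i$-neighbor in $X$ has $\mu(u)\ge i-1$.
\item A node $v$ is \emph{certain} if $\Alg$ outputs $1$ at $v$ on every consistent sequence in which $\{v,z\}$ is sealed for some $F$-neighbor $z$ of $v$.
\end{itemize}
\end{definition}

The sequence $H^*$ is consistent. By (b) and induction on $i$, the view of $v$ in any consistent sequence is $\omega_i(v)$ for all $i\le\mu(v)$. Process $o$ can work out which nodes are certain from the messages it has received. It decides on the input of any certain node whose input it knows.

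\begin{lemma}\label{lem:exist}
Every correct process knows the input of some certain node.
\end{lemma}

\begin{proof}
More than $a$ processes are correct, so two of them are adjacent in $F$. By (a) they are adjacent in $H_t^*$, so one of them, $x$, outputs $0$ on $H^*$. Since $\mu(x)=t$, it outputs $0$ on every consistent sequence. By (b), $o$ knows the inputs of all nodes in $N_1(x)$.

Suppose that none of these nodes is certain. For each $v\in N_1(x)$, choose an $F$-neighbor $z_v$ and a consistent sequence $S^v$ in which $\{v,z_v\}$ is sealed and $v$ outputs $0$. Since $\mu(x)=t$, the set $X_v=\{v,z_v\}\setminus\{x\}$ is sealed in $S^v$ as well.

For $v\ne v'$, the sets $X_v$ and $X_{v'}$ are disjoint and have no edge of $F$ between them. Otherwise a path of length at most $3$ that avoids $x$ would join $v$ and $v'$, and $F$ would have a cycle of length at most $5$. We can thus define a sequence $S$ as follows. An edge that meets some $X_v$ is present in the same rounds as in $S^v$. Every other edge is present in the same rounds as in $H^*$.

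The sequence $S$ is shrinking. It is consistent, because each edge follows a consistent sequence. In each round, the nodes of $X_v$ have the same neighbors in $S$ as in $S^v$. They hear only from each other and from nodes whose previous view is the same in all consistent sequences. By induction they have the same views in $S$ and in $S^v$. So on $S$ the node $x$ and all its neighbors in $S_1$ output $0$. This contradicts the correctness of $\Alg$.
\end{proof}

\begin{lemma}\label{lem:few}
Let $v$ and $v'$ be certain for the correct processes $o$ and $o'$, respectively. If $\lambda(v)=\lambda(v')$, then $v$ and $v'$ are not adjacent in $F$.
\end{lemma}

\begin{proof}
Suppose that they are. Obtain $S$ from $H^*$ by keeping the edge $vv'$ in all $t$ rounds. By (a), this changes nothing up to round $\lambda(v)=\lambda(v')$, and afterwards it changes only the neighborhoods of $v$ and $v'$. Since $\mu\le\lambda$, the sequence $S$ is consistent for both $o$ and $o'$. By (b), the set $\{v,v'\}$ is sealed in $S$ for both. So $v$ and $v'$ both output $1$ on $S$, although they are adjacent in $S_t$.
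\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lb}]
By Lemma~\ref{lem:exist}, every correct process decides on some input. By Lemma~\ref{lem:few}, each of the $t+1$ levels contains at most $a$ nodes that are certain for some correct process. So at most $k$ values are decided. Theorem~\ref{thm:chlt} gives $2t+1>f/k$. Hence $m=f+k+1\le(2t+2)k=2a(t+1)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lb}}

By Spencer's bound on the Ramsey number of short cycles versus a clique~\cite{Spe}, for every large $m$ there is a graph $F$ with $m$ nodes, girth at least $6$ and independence number $O(m^{3/4}\log m)$. On this graph Lemma~\ref{lem:lb} gives
\begin{equation}\label{eq:lb}
t=\Omega\big(m^{1/8}/\sqrt{\log m}\big).
\end{equation}
An algorithm with window $T$ solves the shrinking version in $T$ rounds. Taking $m=n$ proves Part~1.

For Part~2 we use the derandomization argument of Chang, Kopelowitz and Pettie~\cite{CKP}. Take $m=\lfloor(\log n/\log\log n)^{2/3}\rfloor$ and leave all other nodes isolated. Then all degrees are below $\log n$. We may assume $T<m$. Since $F$ has no $4$-cycle, it has at most $m^{3/2}$ edges. A sequence is determined by the lifetimes of these edges, so there are at most $(T+1)^{m^{3/2}}<n$ sequences. The algorithm fails on each with probability at most $1/n$, so some choice of the random bits works for all of them. Fixing it gives a deterministic algorithm, and \eqref{eq:lb} yields $T=\tilde\Omega(\log^{1/12}n)$.\qed

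\section{Discussion}\label{sec:disc}

\subsection{Which Static Algorithms Carry Over}

The authors of \cite{BKM} suggest obtaining dynamic algorithms by running static ones on the intersection graph. Theorem~\ref{thm:lb} shows that no transformation of this kind can preserve running times in general, not even up to a polynomial. The two problems differ in what a deleted edge does. In coloring it only removes a constraint. In MIS it can also hide whether a node has been dominated. The randomized algorithm of Section~\ref{sec:flag} copes with this by assuming domination after $O(\log n)$ rounds, and a deterministic algorithm cannot take that risk.

\subsection{Future Work}

Several gaps remain. Without round numbers, our convergence time for coloring is still $O(\log n)$. The exponent $3$ in our window exceeds the static exponent $5/3$. Any improvement of Lemma~\ref{lem:det} would carry over, down to the $O(\log^2\log n)$ rounds of the degree reduction. The procedure $\Step$ sends entire lists, which the model allows, whereas the algorithms of \cite{BKM} can work with messages of polylogarithmic size. Also, we proved Theorem~\ref{thm:frame} for two problems and not for all packing and covering pairs.

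For deterministic MIS, processing the color classes of Lemma~\ref{lem:col} one at a time gives a window of $O(\Delta+\log^3n)$ for maximum degree $\Delta$. The best deterministic window is therefore $n^{\Theta(1)}$, with an exponent between $1/8$ and $1$ that we have not determined.

\begin{thebibliography}{CDKPS20}\small
\bibitem[ABI86]{ABI} N.~Alon, L.~Babai, A.~Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. \emph{J.~Algorithms} 7(4), 1986.
\bibitem[BEG18]{BEG} L.~Barenboim, M.~Elkin, U.~Goldenberg. Locally-iterative distributed $(\Delta+1)$-coloring below Szegedy--Vishwanathan barrier, and applications to self-stabilization and to restricted-bandwidth models. \emph{PODC}, 2018.
\bibitem[BEPS16]{BEPS} L.~Barenboim, M.~Elkin, S.~Pettie, J.~Schneider. The locality of distributed symmetry breaking. \emph{J.~ACM} 63(3), 2016.
\bibitem[BKM18]{BKM} P.~Bamberger, F.~Kuhn, Y.~Maus. Local distributed algorithms in highly dynamic networks. arXiv:1802.10199, 2018.
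\bibitem[CDKPS20]{CDKPS} K.~Censor-Hillel, N.~Dafni, V.~I.~Kolobov, A.~Paz, G.~Schwartzman. Fast deterministic algorithms for highly-dynamic networks. \emph{OPODIS}, 2020. arXiv:1901.04008.
\bibitem[CHLT00]{CHLT} S.~Chaudhuri, M.~Herlihy, N.~A.~Lynch, M.~R.~Tuttle. Tight bounds for $k$-set agreement. \emph{J.~ACM} 47(5), 2000.
\bibitem[CKP19]{CKP} Y.-J.~Chang, T.~Kopelowitz, S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J.~Comput.} 48(1), 2019.
\bibitem[CLP20]{CLP} Y.-J.~Chang, W.~Li, S.~Pettie. Distributed $(\Delta+1)$-coloring via ultrafast graph shattering. \emph{SIAM J.~Comput.} 49(3), 2020.
\bibitem[EPS15]{EPS} M.~Elkin, S.~Pettie, H.-H.~Su. $(2\Delta-1)$-edge-coloring is much easier than maximal matching in the distributed setting. \emph{SODA}, 2015.
\bibitem[GG24]{GG} M.~Ghaffari, C.~Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. \emph{FOCS}, 2024.
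\bibitem[Gha16]{Gha} M.~Ghaffari. An improved distributed algorithm for maximal independent set. \emph{SODA}, 2016.
\bibitem[GK21]{GK} M.~Ghaffari, F.~Kuhn. Deterministic distributed vertex coloring: simpler, faster, and without network decomposition. \emph{FOCS}, 2021. arXiv:2011.04511.
\bibitem[GKLP26]{GKLP} D.~Ghinea, F.~Kuhn, C.-D.~Liu-Zhang, Z.~Parsaeian. Local distributed computation under crash failures. arXiv:2611.04898, 2026.
\bibitem[HKNT22]{HKNT} M.~M.~Halld\'orsson, F.~Kuhn, A.~Nolin, T.~Tonoyan. Near-optimal distributed degree+1 coloring. \emph{STOC}, 2022. arXiv:2112.00604.
\bibitem[HSS18]{HSS} D.~G.~Harris, J.~Schneider, H.-H.~Su. Distributed $(\Delta+1)$-coloring in sublogarithmic rounds. \emph{J.~ACM} 65(4), 2018.
\bibitem[KS18]{KaS} K.~Kawarabayashi, G.~Schwartzman. Adapting local sequential algorithms to the distributed setting. \emph{DISC}, 2018.
\bibitem[KS26]{KS} S.~Khoury, A.~Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215, 2026.
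\bibitem[Kuh09]{Kuhn} F.~Kuhn. Weak graph colorings: distributed algorithms and applications. \emph{SPAA}, 2009.
\bibitem[Lin92]{Lin} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J.~Comput.} 21(1), 1992.
\bibitem[Lub86]{Luby} M.~Luby. A simple parallel algorithm for the maximal independent set problem. \emph{SIAM J.~Comput.} 15(4), 1986.
\bibitem[RG20]{RG} V.~Rozho\v{n}, M.~Ghaffari. Polylogarithmic-time deterministic network decomposition and distributed derandomization. \emph{STOC}, 2020.
\bibitem[Spe77]{Spe} J.~Spencer. Asymptotic lower bounds for Ramsey functions. \emph{Discrete Math.} 20, 1977.
\bibitem[SW10]{SW} J.~Schneider, R.~Wattenhofer. A new technique for distributed symmetry breaking. \emph{PODC}, 2010.
\end{thebibliography}

\end{document}
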